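# A Sliding Mode Surplus Algorithm for Exact Dynamic Average Consensus in Directed Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper solves the exact dynamic average consensus problem for directed networks. Each agent of an anonymous network measures a time-varying signal, and must output the average of all the signals with zero error after a finite time. Only a derivative bound is assumed, and the known scalable solutions then need bidirectional links. We give an algorithm with two states per agent that is exact on every strongly connected digraph, balanced or not, and under arbitrary switching among such digraphs. One sliding mode makes the entries of a surplus vector agree in sign, and a second one uses this sign to steer the estimates. The algorithm extends to derivatives of any order, and an adaptive version is exact with bounded gains and no global information. We also bound the effect of imperfect relays, and obtain exact tracking of time-varying minimizers from gradients alone.

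*Index Terms*—Dynamic average consensus, Distributed average tracking, Directed graphs, Sliding mode control, Switching networks.

## I. INTRODUCTION

Many tasks in networked systems require every agent to know the average of signals that are measured at different places and change over time. Examples are the centroid of a group of targets, the information vector of a Kalman filter, and the mismatch between generation and demand in a power grid. Dynamic average consensus algorithms compute such averages with no fusion center, no identifiers, and a memory per agent that does not grow with the network [1].

When no model of the signals is available, linear algorithms leave a persistent error. Sliding modes can remove it. The existing constructions, however, rely on the two ends of each link applying opposite corrections. This is impossible when links are one-way, as happens in wireless networks with unequal transmission ranges.

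### A. Literature review

For undirected graphs the problem is well understood. Exact finite-time tracking of signals with bounded derivatives is obtained in [2], and adaptive algorithms that need no initialization are given in [3]. The EDCHO protocol [4] also recovers the first $m$ derivatives of the average, and REDCHO [5] removes its initialization requirement. The recent Lyapunov theory in [6] provides gain design and global convergence at every order, for a fixed, connected, undirected graph.

For directed graphs the guarantees are weaker. The sign-based algorithm still reaches agreement, but in general not on the average [7]. The algorithm in [8], for balanced digraphs, has a bounded error that vanishes for special inputs. The directed algorithm in [3] guarantees an arbitrarily small positive error bound. Unbalanced digraphs are treated in [9], where the error depends on the differences between the accelerations of the signals.

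Exact tracking on digraphs is known for the signal of a leader [10] and for the maximum of the signals [11]. With identifiers, one could therefore track each signal separately, but memory and messages would grow with the number of agents. For constant signals, push-sum [12] and surplus algorithms [13], [14] compute the average asymptotically. To our knowledge, exact tracking by anonymous agents with a fixed number of states has remained open even for fixed balanced digraphs.

### B. Main contributions

We solve this problem for all strongly connected digraphs, under arbitrary measurable switching.

1. With two states per agent, the average is tracked exactly after a time that is bounded independently of the graph (Theorem 1). The gain conditions are explicit.
2. With the same gains, the first $m$ derivatives are tracked as well, under the hypothesis on the signals used in [4] (Theorem 2).
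3. Adaptive gains remove the need to know the derivative bound, the network size or the graph family. They stay bounded, and tracking is still exact in finite time (Theorem 3).
4. Relay imperfections of size $\delta$ cause an error of order $\delta$ (Theorem 4).
5. The same mechanism tracks the minimizer of a sum of time-varying costs exactly (Theorem 5).

Some ingredients are known. The surplus variable is due to Cai and Ishii [13]. A sliding manifold built from zero-sum distributed integrators is used in [15] to enforce an exact average voltage over an undirected graph. Consensus through the sign of a sum of neighbor differences is studied in [16]. The main new step is Lemma 3, which shows that a relay acting through a directed Laplacian forces all the surpluses to have the same sign, despite disturbances. The second is a feedback law that turns this common sign into exact tracking.

### C. Outline

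Section II describes the network and Section III states the objective. The algorithms are given in Section IV and analyzed in Section V. Section VI treats time-varying optimization, Section VII examines the size of the gains, and Section VIII concludes.

## II. DIRECTED NETWORK MODEL

The agents form the set $\mathcal V=\{1,\dots,n\}$, with $n\ge2$. We set $a_{ij}(t)=1$ if there is an edge from $j$ to $i$ at time $t$, meaning that $i$ hears $j$. Otherwise $a_{ij}(t)=0$, and $a_{ii}=0$. The out-degree of $j$ is $d_j=\sum_i a_{ij}$. Define

$$\mathcal L=\operatorname{diag}(d_1,\dots,d_n)-[a_{ij}],\qquad \xi_i(y)=\sum_j a_{ij}(y_j-y_i).\tag{1}$$

With $\mathbf 1$ the vector of ones, $\mathbf 1^T\mathcal L=0$. The digraph is *balanced* if also $\mathcal L\mathbf 1=0$. We write $\operatorname{osc}y=\max_i y_i-\min_i y_i$ and $u^\pm=\max\{\pm u,0\}$. Vector inequalities are entrywise.

*Assumption 1:* (**Connectivity**) The functions $a_{ij}$ are measurable. At each time, the graph belongs to a family $\mathbb G$ of strongly connected digraphs on $\mathcal V$.

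*Assumption 2:* (**Local information**) Each agent knows its own signal and its current out-degree. It sends the same message to all its out-neighbors, and it has no identifier.

Strong connectivity has a consequence that we use often:

$$\operatorname{osc}y>0\ \Longrightarrow\ \begin{cases}\xi_i(y)>0\ \text{ for some } i \text{ at which } y \text{ is minimal},\\ \xi_j(y)<0\ \text{ for some } j \text{ at which } y \text{ is maximal}.\end{cases}\tag{2}$$

Indeed, some edge enters the set of minimizers from outside, and likewise for the maximizers.

The graph enters the gain conditions through one constant. Let $P,N\subset\mathcal V$ be disjoint and nonempty. Consider the random walk that moves at each step to a uniformly chosen out-neighbor. Let $h_j\in[0,1]$ be the probability that the walk started at $j$ reaches $P$ before $N$. Then $h=1$ on $P$ and $h=0$ on $N$. Elsewhere, $h_j$ is the mean of $h$ over the out-neighbors of $j$. Hence $g=\mathcal L^Th$, whose entries are $g_j=\sum_i a_{ij}(h_j-h_i)$, satisfies

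$$g_j\ge0\ \text{ on } P,\qquad g_j\le0\ \text{ on } N,\qquad g_j=0\ \text{ elsewhere}.\tag{3}$$

*Definition 1:* (**Escape capacity**) For a strongly connected digraph $\mathcal G$, $\kappa(\mathcal G)$ is the minimum of $\|g\|_1$ over all such pairs $(P,N)$. We set $\kappa=\min_{\mathcal G\in\mathbb G}\kappa(\mathcal G)$.

*Lemma 1:* (**Capacity bounds**) If $\mathcal G$ has diameter $D$ and maximum out-degree $\Delta$, then $\kappa(\mathcal G)\ge2\Delta^{1-D}$. If $\mathcal G$ is balanced, then also $\kappa(\mathcal G)\ge1/D$.

*Proof:* Let $j_0,\dots,j_\ell$ be a shortest path from $P$ to $N$, so that $\ell\le D$. Its interior nodes lie outside $P\cup N$. At these nodes, $1-h_{j_a}\ge(1-h_{j_{a+1}})/\Delta$. Since $h_{j_\ell}=0$, we get $g_{j_0}\ge1-h_{j_1}\ge\Delta^{1-D}$. Exchanging $P$ and $N$ gives a node of $N$ with $g_j\le-\Delta^{1-D}$.

If $\mathcal G$ is balanced, then $\mathbf 1^Tg=0$. By (3),

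$$\|g\|_1=2\sum_{j\in P}g_j=2h^T\mathcal L^Th=\sum_{i,j}a_{ij}(h_i-h_j)^2.$$

The Cauchy–Schwarz inequality along the path shows that the last sum is at least $1/D$. ∎

In particular, $\kappa\ge2(n-1)^{2-n}$ for every family $\mathbb G$.

## III. EXACT DYNAMIC AVERAGE CONSENSUS

Agent $i$ measures a scalar signal $r_i$, and $r_{av}=\frac1n\sum_i r_i$. Vector signals are treated entry by entry. Fix an integer $m\ge0$. As in [4], agent $i$ also has access to $\dot r_i,\dots,r_i^{(m)}$.

*Assumption 3:* (**Signals**) Each $r_i^{(m)}$ is locally absolutely continuous, and for some $L>0$

$$\big|r_i^{(m+1)}(t)-r_{av}^{(m+1)}(t)\big|\le L\quad\text{for all } i \text{ and almost all } t\ge0.$$

*Objective 1:* (**Exact dynamic consensus of order** $m$) Each agent $i$ produces outputs $y_i^{[0]},\dots,y_i^{[m]}$ such that, for some finite $T$,

$$y_i^{[\mu]}(t)=r_{av}^{(\mu)}(t)\quad\text{for all } t\ge T,\ i\in\mathcal V,\ 0\le\mu\le m.$$

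*Remark 1:* (**Need for the assumptions**) Strong connectivity cannot be relaxed to joint connectivity. Suppose that on some time interval the graph is constant and has no path from $j$ to $i$. A small smooth bump added to $r_j$ inside that interval changes $r_{av}$, but changes nothing that agent $i$ receives during the interval. So no causal algorithm is exact there for all admissible signals.

Knowledge of the out-degree is the standard assumption of [12]–[14]. Without information of this kind, deterministic anonymous broadcast algorithms cannot compute even a constant average [17].

## IV. A SLIDING MODE SURPLUS ALGORITHM

Let $\operatorname{Sgn}(u)=\{u/|u|\}$ for $u\neq0$, and $\operatorname{Sgn}(0)=[-1,1]$.

### A. Tracking the average

Let $m=0$. Agent $i$ stores a correction $q_i$ and a surplus $\sigma_i$. With positive gains $k_i$ and $\gamma_i$, it computes

$$v_i\in k_i\operatorname{Sgn}\big(\xi_i(y)\big)+2k_i\operatorname{Sgn}\big(\xi_i(y)+\sigma_i\big),\qquad s_i\in\operatorname{Sgn}(\sigma_i),\tag{4}$$

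and broadcasts $y_i$ and $\gamma_is_i$. With $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$, the algorithm is

$$y=r+q,\qquad \dot q=v,\qquad \dot\sigma=-v-\mathcal L\Gamma s,\qquad q(0)=\sigma(0)=0.\tag{5}$$

The $i$-th entry of $\mathcal L\Gamma s$ is $d_i\gamma_is_i-\sum_ja_{ij}\gamma_js_j$, so (5) complies with Assumption 2.

The vector $z=q+\sigma$ obeys $\dot z=-\mathcal L\Gamma s$ and has zero sum. Thus, on the manifold $\sigma=z-(y-r)=0$, the outputs have the correct average. The relay $s$ cannot reach this manifold by itself, because it does not affect $\mathbf 1^T\sigma$. Its role is to cancel positive surpluses against negative ones. The common sign that remains indicates whether the outputs are too low or too high on average. In $v_i$, the first term contracts the disagreement, and the second term prevails once the outputs agree.

### B. Tracking the derivatives

For general $m$, we use one copy of (5) for each $\mu=0,\dots,m$:

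$$\begin{aligned}y^{[\mu]}&=r^{(\mu)}+q^{[\mu]},\\ \dot q^{[\mu]}&=q^{[\mu+1]}+v^{[\mu]},\\ \dot\sigma^{[\mu]}&=\sigma^{[\mu+1]}-v^{[\mu]}-\mathcal L\Gamma s^{[\mu]}.\end{aligned}\tag{6}$$

Here $q^{[m+1]}=\sigma^{[m+1]}=0$, and all states start at zero. The pair $(v^{[\mu]},s^{[\mu]})$ is computed from $(y^{[\mu]},\sigma^{[\mu]})$ by (4).

*Lemma 2:* (**Conserved sums**) Along (6), $\mathbf 1^T(q^{[\mu]}+\sigma^{[\mu]})=0$ for all $t\ge0$ and all $\mu$.

*Proof:* Since $\mathbf 1^T\mathcal L=0$, the derivative of this sum is $\mathbf 1^T(q^{[\mu+1]}+\sigma^{[\mu+1]})$. The claim follows by downward induction on $\mu$. ∎

### C. Adaptive gains

When no global information is available, agent $i$ also broadcasts $k_i$ and sets

$$\dot k_i=\chi_i+\sum_ja_{ij}(k_j-k_i),\qquad k_i(0)>0,\qquad\gamma_i=k_i^2.\tag{7}$$

The bit $\chi_i$ is an alarm. Agent $i$ divides time into periods of unit length, starting from an arbitrary instant of its own. During a period it sets $\chi_i=1$ if the integral of

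$$\sum_{\mu=0}^m\Big(\big|\xi_i(y^{[\mu]})\big|+\big|\sigma_i^{[\mu]}\big|\Big)$$

over the previous period was positive. At all other times $\chi_i=0$.

*Remark 2:* (**Solutions**) A solution is a locally absolutely continuous function that satisfies the equations at almost every time, for some $v$ and $s$ allowed by (4). The transmitted value $s_j$ is the same for the sender and the receivers. This notion includes all Filippov solutions.

The right-hand sides have nonempty compact convex values, are measurable in time and upper semicontinuous in the state, and grow at most linearly. Such inclusions have solutions from every initial state, and all solutions extend to $[0,\infty)$ [18]. With (7), this fact is applied between consecutive updates of $\chi$. Our results hold for every solution, so uniqueness is not needed.

## V. STABILITY ANALYSIS

All the algorithms reduce to the system

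$$\dot x=\phi+v,\qquad\dot\sigma=w-\mathcal L\Gamma s,\qquad\|\phi\|_\infty\le L,\tag{8}$$

where $v$ and $s$ satisfy (4) with $x$ in place of $y$. In (8), the gains and $L$ may depend on time. We denote by $k_{\min}$, $k_{\max}$ and $\gamma_{\min}$ the extreme gains at the current time. Put $\overline x=\max_ix_i$, $\underline x=\min_ix_i$, and

$$U=\min\Big\{\sum_i\sigma_i^+,\ \sum_i\sigma_i^-\Big\},\qquad W=\max\{\overline x,0\}-\min\{\underline x,0\}.$$

Thus $U=0$ if and only if $\sigma\ge0$ or $\sigma\le0$. Also, $W\ge\|x\|_\infty$.

A time is *regular* if (8) holds at that time and $x_i,\sigma_i,\sigma_i^\pm,\overline x,\underline x,U,W$ are all differentiable there. These functions are locally absolutely continuous, so almost every time is regular. We use two elementary facts.

* **(T)** If $f_1\le f_2$, $f_1(t)=f_2(t)$, and both functions are differentiable at $t$, then $\dot f_1(t)=\dot f_2(t)$.
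* **(C)** If $f\ge0$ is locally absolutely continuous and $\dot f\le-c<0$ almost everywhere on $\{f>0\}$, then $f(t)\le\max\{f(t_0)-c(t-t_0),0\}$ for $t\ge t_0$.

### A. Sign agreement and the extreme agents

*Lemma 3:* (**Sign agreement**) Let Assumption 1 hold. At every regular time with $U>0$,

$$\dot U\le\|w\|_1-\kappa\gamma_{\min}.$$

*Proof:* The sets $P=\{i:\sigma_i>0\}$ and $N=\{i:\sigma_i<0\}$ are nonempty. Let $h$ and $g$ be the vectors of Section II for this pair and the current graph.

If $\sigma_i=0$, then (T) shows that $\sigma_i^+$ and $\sigma_i^-$ have zero derivative, and so $\dot\sigma_i=0$. Such agents can therefore be given any weight. Using $\mathbf 1^T\mathcal L=0$, we obtain

$$\begin{aligned}\frac{d}{dt}\sum_i\sigma_i^+&=h^T\dot\sigma=h^Tw-g^T\Gamma s,\\ \frac{d}{dt}\sum_i\sigma_i^-&=-(\mathbf 1-h)^T\dot\sigma=-(\mathbf 1-h)^Tw-g^T\Gamma s.\end{aligned}$$

By (3), the undetermined relay values outside $P\cup N$ drop out of the last term:

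$$g^T\Gamma s=\sum_j\gamma_j|g_j|\ge\kappa\gamma_{\min}.$$

Since $0\le h\le\mathbf 1$, both derivatives are at most $\|w\|_1-\kappa\gamma_{\min}$. By (T), $\dot U$ equals one of them. ∎

*Lemma 4:* (**Motion of the extreme agents**) Let Assumption 1 hold, and consider a regular time with $U=0$.

(a) If $\operatorname{osc}x>0$, then $\frac{d}{dt}\operatorname{osc}x\le-(3k_{\min}-k_{\max}-2L)$.

(b) If $\mathbf 1^T\sigma>0$, then $\frac{d}{dt}\underline x\ge k_{\min}-L$. If $\mathbf 1^T\sigma<0$, then $\frac{d}{dt}\overline x\le-(k_{\min}-L)$.

*Proof:* The system is unchanged when the signs of $x,\sigma,\phi,w,v,s$ are reversed. So we may assume $\sigma\ge0$. By (T), every agent at which $x$ is minimal has velocity $\frac{d}{dt}\underline x$, and every agent at which it is maximal has velocity $\frac{d}{dt}\overline x$. It is therefore enough to examine one agent of each kind.

Suppose that $\operatorname{osc}x>0$. By (2), some minimal agent $i$ has $\xi_i>0$. Then also $\xi_i+\sigma_i>0$, so $v_i=3k_i$. Some maximal agent $j$ has $\xi_j<0$, so $v_j\le-k_j+2k_j=k_j$. Hence

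$$\tfrac{d}{dt}\underline x\ge3k_{\min}-L,\qquad\tfrac{d}{dt}\overline x\le k_{\max}+L.$$

This proves (a), and it proves (b) when $\operatorname{osc}x>0$.

If $\operatorname{osc}x=0$ and $\mathbf 1^T\sigma>0$, then $\xi(x)=0$ and every agent is minimal. An agent with $\sigma_i>0$ has $v_i\ge-k_i+2k_i=k_i$, which gives (b). ∎

*Lemma 5:* (**Finite-time convergence**) Let Assumption 1 hold. Consider a solution of (8) with $w=-v$ and $\mathbf 1^T(x+\sigma)\equiv0$, and put

$$b=\kappa\gamma_{\min}-3nk_{\max},\qquad c=\min\{k_{\min}-L,\ 3k_{\min}-k_{\max}-2L\}.$$

At regular times,

$$\dot U\le-b\ \text{ if } U>0,\qquad\dot W\le-c\ \text{ if } U=0<W.\tag{9}$$

If $b$ and $c$ are eventually bounded below by a positive constant, then $x=\sigma=0$ after a finite time.

*Proof:* The first inequality follows from Lemma 3, since $|v_i|\le3k_{\max}$. For the second there are three cases.

* If $\underline x\le0\le\overline x$, then $\operatorname{osc}x=W>0$. Since $\operatorname{osc}x\le W$ at all times, (T) and Lemma 4(a) give $\dot W\le-c$.
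* If $\underline x>0$, then $W=\overline x$ near the current time, and $\mathbf 1^T\sigma=-\mathbf 1^Tx<0$. Lemma 4(b) gives $\dot W\le-c$.
* The case $\overline x<0$ is symmetric.

By (C), $U$ vanishes from some time on, and then so does $W$. At that point $x=0$, and $\sigma$ has zero sum and no two entries of opposite sign. Thus $\sigma=0$. ∎

### B. Exact tracking

We first consider constant gains $k_i=k$ and $\gamma_i=\gamma$ that satisfy

$$k>L,\qquad\gamma>\frac{3nk}{\kappa}.\tag{10}$$

For these gains, $b>0$ and $c=k-L>0$.

*Theorem 1:* (**Exact tracking of the average**) Let Assumptions 1–3 hold with $m=0$, and let the gains satisfy (10). Every solution of (4), (5) satisfies, for all $i$ and all $t\ge0$,

$$|y_i(t)-r_{av}(t)|\le\max\{\operatorname{osc}r(0)-(k-L)t,\ 0\}.$$

In particular, Objective 1 is met with $T=\operatorname{osc}r(0)/(k-L)$.

*Proof:* Let $x=y-r_{av}\mathbf 1$. Then $\xi(x)=\xi(y)$, and $(x,\sigma)$ solves (8) with $\phi=\dot r-\dot r_{av}\mathbf 1$ and $w=-v$. Since $\mathbf 1^Tx=\mathbf 1^Tq$, Lemma 2 gives $\mathbf 1^T(x+\sigma)=0$.

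We have $U(0)=0$, so (9) and (C) give $U\equiv0$. Hence $\dot W\le-(k-L)$ almost everywhere on $\{W>0\}$. Finally, $W(0)=\operatorname{osc}r(0)$, and (C) gives the bound. ∎

*Theorem 2:* (**Exact tracking of any order**) Let Assumptions 1–3 hold for some $m\ge0$, and let the gains satisfy (10). Every solution of (4), (6) meets Objective 1.

*Proof:* Let $x^{[\mu]}=y^{[\mu]}-r_{av}^{(\mu)}\mathbf 1$. By Lemma 2, $\mathbf 1^T(x^{[\mu]}+\sigma^{[\mu]})=0$. Lemma 5 applies to level $m$ as in the previous proof, so $x^{[m]}=\sigma^{[m]}=0$ after a finite time. For $\mu<m$,

$$\dot x^{[\mu]}=x^{[\mu+1]}+v^{[\mu]},\qquad\dot\sigma^{[\mu]}=\sigma^{[\mu+1]}-v^{[\mu]}-\mathcal L\Gamma s^{[\mu]}.$$

Once level $\mu+1$ has vanished, this is (8) with $\phi=0$ and $w=-v^{[\mu]}$. By Lemma 5, level $\mu$ then vanishes in finite time. Downward induction completes the proof. ∎

*Remark 3:* (**Unmeasured derivatives**) Suppose that agent $i$ measures only $r_i$, and knows a bound on $|r_i^{(m+1)}|$. A local differentiator [19] then gives $\dot r_i,\dots,r_i^{(m)}$ exactly after a finite time, and its outputs can be used in (6). The transient is harmless, because Lemma 2 does not involve the signals and Lemma 5 holds from any state with zero sum.

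For the adaptive gains we need a standard property of linear consensus (see [20]), which we prove for completeness.

*Lemma 6:* (**Mixing of the gains**) Let Assumption 1 hold. The transition matrix $\Phi(t,\tau)$ of the system $\dot k=\xi(k)$ is row-stochastic. For $t\ge\tau+1$, all its entries are at least $\epsilon=e^{-n}n^{-2n}$.

*Proof:* The system matrix has nonnegative off-diagonal entries and zero row sums, so $\Phi$ is row-stochastic. Let $u(t)$ be the $j$-th column of $e^{n(t-\tau)}\Phi(t,\tau)$. Then $u_j(\tau)=1$ and $\dot u_i\ge\sum_la_{il}u_l\ge0$.

Suppose that at some time $u_l\ge\theta$ for all $l$ in a nonempty proper subset $S$ of $\mathcal V$. At every later time some edge leaves $S$, so $\sum_{i\notin S}u_i$ grows at rate at least $\theta$. After a time $1/n$, some $i\notin S$ has $u_i\ge\theta/n^2$. Repeating this $n-1$ times proves the bound for $t=\tau+1$. Multiplication on the left by a stochastic matrix preserves it. ∎

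*Theorem 3:* (**Exact tracking without global information**) Let Assumptions 1–3 hold, with $n$, $\mathbb G$ and $L$ unknown to the agents. Every solution of (4), (6), (7) meets Objective 1, and its gains are bounded.

*Proof:* Let $A(t)=\int_0^t\mathbf 1^T\chi\,d\tau$. By variation of constants and Lemma 6, the gains stay positive, and for $t\ge1$

$$\epsilon A(t-1)\le k_{\min}(t)\le k_{\max}(t)\le k_{\max}(0)+A(t).\tag{11}$$

Over one time unit, the free response multiplies $\operatorname{osc}k$ by at most $1-\epsilon$, and the forced response lies in $[0,1]^n$. So $\operatorname{osc}k(t+1)\le(1-\epsilon)\operatorname{osc}k(t)+1$, and $\operatorname{osc}k$ is bounded.

Suppose that $A(t)\to\infty$. Then $k_{\min}\to\infty$, while $k_{\max}-k_{\min}$ stays bounded. Since $\gamma_{\min}=k_{\min}^2$, both $b$ and $c$ in Lemma 5 tend to infinity. The proof of Theorem 2 then shows that all $x^{[\mu]}$ and $\sigma^{[\mu]}$ vanish after a finite time. The alarms stop, which contradicts $A(t)\to\infty$.

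Hence $A$ is bounded, and by (11) so are the gains. Each alarm lasts one time unit, so there are finitely many alarms. Therefore, after some time $T$, we have $\xi(y^{[\mu]})=0$ and $\sigma^{[\mu]}=0$ almost everywhere, for every $\mu$. At those times the entries of $y^{[\mu]}$ are equal by (2), and their average is $r_{av}^{(\mu)}$ by Lemma 2. By continuity, this holds for all $t\ge T$. ∎

### C. Robustness

In this subsection $m=0$ and the gains satisfy (10). First, the initialization can be dropped by adding a leakage, as is done for undirected graphs in [5].

*Corollary 1:* (**Arbitrary initial states**) Let Assumptions 1 and 2 hold, and let $\eta>0$. Add $-\eta q$ to $\dot q$ and $-\eta\sigma$ to $\dot\sigma$ in (5). In place of Assumption 3, let $\tilde r=r-r_{av}\mathbf 1$ be locally absolutely continuous with $\|\dot{\tilde r}+\eta\tilde r\|_\infty\le L$. Then, from any initial state and after a finite time,

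$$y_i(t)=r_{av}(t)+\rho e^{-\eta t}\ \text{ for all } i,\qquad\rho=\tfrac1n\mathbf 1^T\big(q(0)+\sigma(0)\big).$$

*Proof:* We have $\mathbf 1^T(q+\sigma)=n\rho e^{-\eta t}$. Put $x=e^{\eta t}(\tilde r+q)-\rho\mathbf 1$. The pair $(x,e^{\eta t}\sigma)$ has zero total sum. It solves (8) with $w=-v$, after $k$, $\gamma$ and $L$ are multiplied by $e^{\eta t}$. Lemma 5 applies. ∎

Next, let $\operatorname{Sgn}_\delta(u)=[-1,1]$ for $|u|\le\delta$, and $\operatorname{Sgn}_\delta(u)=\operatorname{Sgn}(u)$ otherwise. A *$\delta$-solution* is a solution of (4), (5) with $\operatorname{Sgn}_\delta$ in place of $\operatorname{Sgn}$. This covers hysteresis, boundary layers and errors in the relay arguments, all of size at most $\delta$.

*Theorem 4:* (**Accuracy with imperfect relays**) Under the hypotheses of Theorem 1, there is a constant $C$, depending only on $\mathbb G,k,\gamma,L$, with the following property. Let $\delta>0$, and let the graph be piecewise constant with switching times at least $C\delta$ apart. Then every $\delta$-solution satisfies $|y_i-r_{av}|\le C\delta$ for all $i$ after a finite time.

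*Proof:* We use a homogeneity argument of the kind introduced in [21], adapted to switching.

*Step 1: a common Lyapunov function.* Let $x=y-r_{av}\mathbf 1$. The state $\zeta=(x,\sigma)$ evolves in the space $\{\mathbf 1^T(x+\sigma)=0\}$. While the graph is constant, it solves an autonomous inclusion $\dot\zeta\in F_\delta(\zeta)$, obtained by letting $\phi$ range over the zero-sum vectors with $\|\phi\|_\infty\le L$. In this proof, the term $\delta$-solution includes all solutions of this inclusion. The map $F$ is bounded and convex-valued, and its graph is closed in $(\delta,\zeta)$. Moreover, $F_{\tau\delta}(\tau\zeta)=F_\delta(\zeta)$ for $\tau>0$.

Let $V=W+\lambda U$, with $\lambda=(c+6k+2L)/b$. This function is positive definite, piecewise linear and positively homogeneous. Along all $\delta$-solutions, $|\dot V|\le B$ for some constant $B$.

For $\delta=0$, we have $\dot V\le-c$ almost everywhere on $\{V>0\}$. If $U>0$, this follows from (9) and $\dot W\le6k+2L$. If $U=0$, it follows from (9) and (T).

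*Step 2: a uniform decrease.* We claim that there is $\theta>0$ such that every $\theta$-solution on $[0,1]$ with a constant graph satisfies

$$V(\zeta(1))\le\max\{V(\zeta(0))-c/2,\ c/2\}.\tag{12}$$

Otherwise, there are $(1/\ell)$-solutions $\zeta_\ell$ that violate (12). Since $\mathbb G$ is finite, we may take them all on the same graph.

Suppose that $\zeta_\ell(0)$ has a bounded subsequence. By the Arzelà–Ascoli theorem, a further subsequence converges uniformly. The limit solves $\dot\zeta\in F_0(\zeta)$, because $F$ is bounded and convex-valued with closed graph [22, Sec. 1.4]. It satisfies $V(\zeta(1))\ge\max\{V(\zeta(0))-c,0\}+c/2$, which contradicts Step 1 and (C).

Suppose instead that $\|\zeta_\ell(0)\|\to\infty$. Consider the linear forms $x_i$, $x_i-x_j$, $\sigma_i$, $\mathbf 1^T\sigma$, $\xi_i$ and $\xi_i+\sigma_i$. They include all the relay arguments, and their signs determine the linear piece of $V$. Pass to a subsequence along which each form, evaluated at $\zeta_\ell(0)$, is either bounded or tends to $+\infty$ or $-\infty$. Let $p_\ell$ be the orthogonal projection of $\zeta_\ell(0)$ onto the common kernel of the bounded forms. Then $\zeta_\ell(t)-p_\ell$ is bounded uniformly in $\ell$ and $t\in[0,1]$.

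Fix a large $\ell_0$, and put $\hat\zeta_\ell=\zeta_\ell-p_\ell+p_{\ell_0}$ for $\ell\ge\ell_0$. The bounded forms take the same values on $\hat\zeta_\ell$ and $\zeta_\ell$. Each other form has the same sign on both, and modulus greater than one. Also, $V\ge c$ on both. Hence $\hat\zeta_\ell$ is a $(1/\ell)$-solution.

The difference $V(\hat\zeta_\ell(t))-V(\zeta_\ell(t))$ is continuous in $t$ and takes finitely many values, so it is constant. Thus the bounded sequence $\hat\zeta_\ell$ also violates (12), which we have excluded. The claim follows.

*Step 3: scaling.* Let $\tau=\delta/\theta$. By (12) and homogeneity, over a window of length $\tau$ without switching,

$$V(t+\tau)\le\max\{V(t)-c\tau/2,\ c\tau/2\}.$$

Over any window of length $\tau$, $V$ grows by at most $B\tau$. Choose an integer $J$ with $(J-1)c/2\ge B+1$. If switchings are at least $J\tau$ apart, at most one of $J$ consecutive windows has a switching in its interior. Therefore

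$$V(t+J\tau)\le\max\{V(t)-\tau,\ (B+c/2)\tau\}.$$

After a finite time, $\|x\|_\infty\le V\le(B+c/2+JB)\tau$. We may take $C=(J+B+c/2+JB)/\theta$. ∎

*Remark 4:* (**Sampling and delays**) Let the graph be fixed and $\dot r$ be bounded. Holding $v$ and $s$ over sampling periods of length $\tau$ gives a $\delta$-solution with $\delta=O(\tau)$. The same holds for constant link delays $\tau_{ij}\le\tau$, with $s=0$ and $y=y(0)$ at negative times. To see this, add to $\sigma_i$ the surplus in transit, $\gamma\sum_ja_{ij}\int_{t-\tau_{ij}}^ts_j$. In both cases the ultimate error is $O(\tau)$.

## VI. TIME-VARYING OPTIMIZATION

Lemmas 3 and 4 do not depend on the goal being an average. Let agent $i$ have a cost $f_i(u,t)$ that is differentiable in $u\in\mathbb R^p$. Assume that, in the Euclidean norm,

$$\|\nabla f_i(u,t)-\nabla f_i(u',t')\|\le\Lambda\|u-u'\|+\Lambda_0|t-t'|.$$

Assume also that $f=\frac1n\sum_if_i$ is $\alpha$-strongly convex in $u$, with minimizer $u^\star(t)$. Agent $i$ stores $y_i,z_i\in\mathbb R^p$ and runs

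$$\dot y_i=v_i,\qquad\dot z_i=\gamma\Big(\sum_ja_{ij}s_j-d_is_i\Big),\qquad\sigma_i=z_i-\nabla f_i(y_i,t),\qquad z_i(0)=0.\tag{13}$$

The law (4) is applied to each coordinate, with $k_i=k$. This is a sliding mode counterpart of push-pull gradient tracking [23]. Unlike the algorithms for undirected graphs in [24], it uses no Hessians and no time derivatives of the gradients.

*Theorem 5:* (**Exact tracking of the minimizer**) Let Assumption 1 hold, and let

$$k>\Lambda_0/\alpha,\qquad\kappa\gamma>n\big(3k\sqrt p\,\Lambda+\Lambda_0\big).$$

Every solution of (13) satisfies $y_i(t)=u^\star(t)$ for all $i$ after a finite time.

*Proof:* Each coordinate of $(y,\sigma)$ solves (8) with $L=0$ and $|w_i|\le3k\sqrt p\,\Lambda+\Lambda_0$. By Lemma 3 and (C), the surpluses agree in sign in every coordinate after a finite time. By Lemma 4(a) and (C), all the $y_i$ then coincide after a further finite time. Call their common value $u(t)$.

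Since $\sum_iz_i=0$, we have $\sum_i\sigma_i=-n\nabla f(u,t)$. Applying Lemma 4(b) to each coordinate gives $\nabla f(u,t)^T\dot u\le-k\|\nabla f(u,t)\|$ almost everywhere.

Let $E(t)=f(u(t),t)-f(u^\star(t),t)$. Integrating the gradient along a segment shows that $f(u,t)-f(u',t)$ is Lipschitz in $t$ with constant $\Lambda_0\|u-u'\|$. By strong convexity, $u^\star$ is Lipschitz. Hence $E$ is locally Lipschitz. Since $u^\star(t)$ minimizes $f(\cdot,t)$, for $t'>t$ we have

$$E(t')\le f(u(t'),t)-f(u^\star(t),t)+\Lambda_0\|u(t')-u^\star(t')\|\,(t'-t).$$

Subtract $E(t)$, divide by $t'-t$ and let $t'\to t$. Strong convexity gives $\|u-u^\star\|\le\|\nabla f\|/\alpha$ and $\|\nabla f\|^2\ge2\alpha E$. So, almost everywhere,

$$\dot E\le-k\|\nabla f\|+\Lambda_0\|u-u^\star\|\le-(k-\Lambda_0/\alpha)\sqrt{2\alpha E}.$$

Thus $E$ reaches zero in finite time and stays there. ∎

## VII. SIZE OF THE GAINS AND EXAMPLES

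The dependence of (10) on $\kappa$ is a property of the algorithm, and is not caused by the proof.

*Proposition 1:* (**Necessary gain**) Let the graph $\mathcal G$ be fixed, and let $m=0$ and $k>L$. If $\gamma<L/\kappa(\mathcal G)$, there are signals satisfying Assumption 3 for which no solution of (4), (5) meets Objective 1.

*Proof:* Let $(P,N)$ attain $\kappa(\mathcal G)$. Give one agent of $P$ the signal $Lt$, one agent of $N$ the signal $-Lt$, and all other agents the zero signal. Suppose that $y=0$ from some time on. Then $\xi=0$ and $v=-\dot r$, so $|v_i|<k$. By (4), this forces $\sigma=0$. Hence $\gamma\mathcal Ls=\dot r$, and

$$L=h^T\dot r=\gamma g^Ts\le\gamma\kappa(\mathcal G),$$

a contradiction. ∎

For $k$ close to $L$, condition (10) is therefore tight up to a factor of about $3n$.

### A. Example 1: directed rings and balanced networks

On a directed ring of three agents, the classical law $\dot q_i=k\sum_ja_{ij}\operatorname{sign}(y_j-y_i)$ changes $\mathbf 1^Tq$ at rate $\pm k$ whenever the outputs are distinct. It thus loses the invariant on which its exactness rests.

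For (5) on a directed ring of any length, Lemma 1 gives $\kappa\ge2$, so $\gamma>3nk/2$ suffices. This remains true if the order of the agents around the ring changes arbitrarily fast. For arbitrary switching among strongly connected balanced digraphs, $\gamma>3n(n-1)k$ suffices.

### B. Example 2: a strongly unbalanced network

Let $n=2\ell$ with $\ell\ge2$, and take the ring $1\to2\to\dots\to2\ell\to1$. Add edges from $2,\dots,\ell$ to $1$, and from $\ell+2,\dots,2\ell$ to $\ell+1$.

Choose $P=\{1\}$ and $N=\{\ell+1\}$. Then $1-h_j=(1-h_{j+1})/2$ for $2\le j\le\ell$, so $g_1=2^{1-\ell}$. By symmetry, $g_{\ell+1}=-2^{1-\ell}$. Hence $\kappa(\mathcal G)\le2^{2-n/2}$.

By Proposition 1, this network needs an exponentially large $\gamma$. That gain acts only on the internal surplus. The bound $|\dot q_i|\le3k$ and the settling time of Theorem 1 are the same as for any other network.

## VIII. CONCLUSIONS

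We have shown that exact dynamic average consensus needs neither bidirectional links nor balanced ones. Anonymous agents that know their out-degrees can track the average and any number of its derivatives in finite time, on any network that is strongly connected at all times. The number of states does not depend on the network, and the gains can be found without global information.

Three limitations remain. At order $m$, each agent broadcasts $m+1$ outputs and $m+1$ relay signals, whereas the undirected protocol of [4] broadcasts one scalar. The accuracy bound is proved for $m=0$, constant gains and a dwell time proportional to $\delta$, and the adaptive rule assumes exact measurements. Finally, we do not know whether a different broadcast algorithm can avoid exponential internal gains on unbalanced networks.
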